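\documentclass[pra,onecolumn,amsfonts,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact subleading terms and logarithms in the off-diagonal correlations\\ of a one-dimensional interacting Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the corrections to Haldane's expansion of the one-body density matrix of a one-dimensional Bose gas at zero temperature and arbitrary interaction strength, using the nonlinear low-energy theory of the fluid.
For every harmonic we obtain in closed form the whole correction of relative order $1/x$, both logarithmic terms of order $1/x^2$, and the highest logarithm at every order.
The only inputs are the Luttinger parameter~$K$ and the leading amplitudes as functions of the density, which are known for the Lieb-Liniger gas.
At every finite coupling of that model the first correction to the power law $x^{-1/2K}$ has relative size $\ln^2x/x^2$, so the previously proposed pure power series is incomplete.
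The formulas agree with independent results for impenetrable bosons, hard rods and weakly interacting fermions.
\end{abstract}
\maketitle

\section{Introduction}

A one-dimensional Bose gas has no condensate even at zero temperature. Its coherence is described by the slow decay of the one-body density matrix $\rho_1(x)=\langle\psi^\dagger(x)\psi(0)\rangle$, whose Fourier transform is the momentum distribution. We set $\hbar$ and the particle mass to one, measure $\rho_1$ in units of the density~$\rho$, and write $z=\pi\rho x$.

For impenetrable bosons, the Tonks-Girardeau gas, the large-distance expansion is known exactly~\cite{VT,JMMS,Gangardt}:
\begin{equation}
\label{TG}
\rho_1^{\rm TG}(z)=\frac{\rho_\infty}{|z|^{1/2}}\left[1-\frac{1}{32z^2}-\frac{\cos 2z}{8z^2}-\frac{3\sin2z}{16z^3}+\dots\right].
\end{equation}
At finite repulsion, as in the Lieb-Liniger model~\cite{LL}, Haldane's harmonic-fluid theory~\cite{Haldane} gives the leading term of each harmonic,
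\begin{equation}
\label{Hald}
\rho_1(z)\sim\sum_{m\in\mathbb Z}b_m\frac{e^{2imz}}{|z|^{\eta_m}},\qquad \eta_m=\frac1{2K}+2m^2K ,
\end{equation}
with real amplitudes $b_m=b_{-m}$. Didier, Minguzzi and Hekking~\cite{DMH} added a short-distance cutoff to this theory. They concluded that, for any~$K$, each term of Eq.~(\ref{Hald}) is multiplied by a series in $1/z$ with constant coefficients, as in Eq.~(\ref{TG}). They left the values of these coefficients as an open problem.

The leading amplitudes $b_m$ have since been related to finite-size form factors and computed exactly for the Lieb-Liniger gas~\cite{Shashi1,Shashi2,KKMST,Kozlowski}. Less is known beyond the leading term. The series of Ref.~\cite{Kozlowski} gives access to higher orders in principle, and density correlations have been expanded in the inverse coupling~\cite{GE}. To our knowledge, no closed formula for a subleading coefficient of $\rho_1$ at arbitrary coupling is available. The closest calculation is that of Lukyanov and Terras~\cite{LT}, who used conformal perturbation theory for the XXZ chain in zero field. There, symmetry forbids the cubic terms of the Hamiltonian that are essential here.

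Our central result is that the correct form of the series is
\begin{equation}
\label{struct}
\rho_1(z)\sim\sum_{m\in\mathbb Z}b_m\frac{e^{2imz}}{|z|^{\eta_m}}\,e^{W_m(z)},\qquad
e^{W_m}\sim1+\sum_{l\ge1}\Big(\frac iz\Big)^l P_{m,l}(\ln|z|),
\end{equation}
where $P_{m,l}$ is a real polynomial of degree at most~$l$, and that the first terms can be calculated exactly. Let a prime denote $\partial/\partial\rho$ at fixed interaction, assume $b_m\neq0$, and define
\begin{equation}
\label{defs}
\kappa_1=\rho K',\quad \kappa_2=\rho^2K'',\quad p_m=\frac1{4K}-m^2K,\quad
\Lambda_m=1-\eta_m+\frac{\rho\, b_m'}{b_m}+\frac{2p_m\kappa_1}{K}\ln|z| .
\end{equation}
The quantity $\Lambda_m$ is the derivative of $\ln(\rho|b_m||z|^{-\eta_m})$ with respect to $\ln\rho$ at fixed~$x$. Then
\begin{align}
W_m&=\frac{im}{z}\big(K\Lambda_m-p_m\kappa_1\big)-\frac{K\Lambda_m^2}{4z^2}+\frac{R_m\ln|z|+C_m}{z^2}+O\Big(\frac{\ln^3|z|}{z^3}\Big),\label{main}\\
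R_m&=\frac{\kappa_1^2}{8K}\big(\eta_m^2-4p_m\eta_m+10p_m^2+\eta_m\big)-\frac{\kappa_2}{2}\,p_m(\eta_m-p_m).\label{R}
\end{align}
Only the constant $C_m$ is left undetermined at this order. Moreover, the terms $(\ln|z|/z)^l$ of $e^{W_m}$, for all~$l$, are those of
\begin{equation}
\label{LLog}
\left[1-i\kappa_1\Big(\frac1{2K}-m\Big)\frac{\ln|z|}{z}\right]^{-\frac{(1+2mK)^2}{4K}}
\left[1+i\kappa_1\Big(\frac1{2K}+m\Big)\frac{\ln|z|}{z}\right]^{-\frac{(1-2mK)^2}{4K}} .
\end{equation}

The first term of Eq.~(\ref{main}) fixes the leading sine term of every harmonic. For the nonoscillating part, with $\beta=1-1/2K+\rho b_0'/b_0$, we have
\begin{equation}
\label{m0}
W_0=-\frac{\kappa_1^2}{16K^3}\frac{\ln^2|z|}{z^2}
+\left[\frac{(3+4K)\kappa_1^2}{64K^3}-\frac{\kappa_2}{32K^2}-\frac{\beta\kappa_1}{4K}\right]\frac{\ln|z|}{z^2}+O(z^{-2}).
\end{equation}
We show below that $\kappa_1>0$ at every finite coupling of the Lieb-Liniger gas. The series of Ref.~\cite{DMH} therefore misses the largest correction to Eq.~(\ref{Hald}) at all such couplings.

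The derivation rests on the usual Luttinger-liquid hypothesis for short-range interactions: the low-energy theory is a harmonic fluid perturbed by all local operators allowed by symmetry, and $\psi$ has an expansion in local operators of that theory. It is a field-theoretic derivation, not a mathematical proof starting from the many-body Hamiltonian. It uses neither integrability nor an expansion in the interaction strength.

\section{Nonlinear harmonic-fluid approach for bosons}

\textit{Hamiltonian.} Let $\Pi$ be the density fluctuation and $u=\nabla\phi$ the velocity. Galilean invariance gives the energy density
\begin{equation}
\label{ham}
\tfrac12(\rho+\Pi)u^2+e(\rho+\Pi)+\text{gradient terms},\qquad e''(\rho)=\frac{\pi^2\rho}{K^2}.
\end{equation}
Parity and time reversal make the gradient terms start at dimension four, with $(\nabla\Pi)^2$ and $(\nabla u)^2$. We normal order all products and discard pure powers of the cutoff, which only redefine coefficients. In this scheme $e(\rho)$ is the exact ground-state energy density.

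Introduce chiral currents by
\begin{equation}
\Pi=\frac{\sqrt K}{2\pi}(J+\bar J),\qquad u=\frac{J-\bar J}{2\sqrt K}.
\end{equation}
Apart from the chemical potential, Eq.~(\ref{ham}) becomes $\frac v{4\pi}(J^2+\bar J^2)+\frac v\pi(h_3+h_4+\dots)$, where $v=\pi\rho/K$ and
\begin{gather}
h_3=g_0(J^3+\bar J^3)+g(J^2\bar J+J\bar J^2),\qquad
h_4=\Big(g_0g+\frac{2g^2}3-\frac\chi{48}\Big)(J+\bar J)^4,\label{h34}\\
g=-\frac{K'}{8\pi\sqrt K},\qquad g_0=\frac{\sqrt K}{12\pi\rho}+\frac g3,\qquad \chi=\frac{K''}{4\pi^2}.\label{coup}
\end{gather}
The relation of the cubic couplings to thermodynamic derivatives is well known~\cite{Pereira,ISG}.

In the harmonic theory $J$ depends only on $w=v\tau-ix$, where $\tau$ is imaginary time, and $\langle J(w)J(0)\rangle=1/w^2$. Likewise $\bar J$ depends only on~$\bar w$. The time-ordered contraction has the Fourier transform $2\pi k/(k-i\omega)=\pi+\pi(k+i\omega)/(k-i\omega)$. As a distribution it is therefore the circular principal value of $1/w^2$ plus $\pi\delta^2(w)$.

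We use principal values throughout and move the $\delta$ function into the quartic vertex, replacing $h_4$ by $h_4-\frac12(\partial_Jh_3)^2-\frac12(\partial_{\bar J}h_3)^2$. The perturbation of the action is then $\pi^{-1}\int d^2w\,(h_3+\tilde h_4+\dots)$, where the part of $\tilde h_4$ that mixes the two chiralities is
\begin{equation}
\label{quart}
\lambda_1(J^3\bar J+J\bar J^3)+\lambda_2J^2\bar J^2,\qquad
\lambda_1=-2g_0g+\frac{2g^2}3-\frac\chi{12},\qquad\lambda_2=-\frac\chi8 .
\end{equation}

\textit{Field operator.} We treat any harmonic of any local field at once. Let $V$ be the exponential of the fields that adds $n$ particles and a phase winding $2\pi m$. It obeys $J(w)V(0)\sim qV/w$ and $\bar J(\bar w)V(0)\sim\bar qV/\bar w$, with
\begin{equation}
q=\frac n{2\sqrt K}+m\sqrt K,\quad \bar q=\frac n{2\sqrt K}-m\sqrt K,\quad \eta=q^2+\bar q^2,\quad p=q\bar q .
\end{equation}
The case $n=\pm1$ describes $\rho_1$ and gives $\eta=\eta_m$, $p=p_m$. The case $n=0$ describes density correlations. In general $\rho\eta'=-2p\kappa_1/K$.

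The microscopic harmonic is proportional to $(1+d_1J+\bar d_1\bar J+\dots)V$ with unknown coefficients. Its conjugate has coefficients $d_2,\bar d_2$, and we put $d=d_1+d_2$, $\bar d=\bar d_1+\bar d_2$.

Place $V$ at $0$ and $V^\dagger$ at $\zeta$, so that equal times correspond to $\zeta=-\bar\zeta=-ix$. The harmonic correlator is $\zeta^{-q^2}\bar\zeta^{-\bar q^2}$, and $W$ is the sum of the connected corrections to it. By Wick's theorem each current is either contracted with another current or replaced by
\begin{equation}
J\to qs,\quad\bar J\to\bar q\bar s,\qquad s=\frac1w-\frac1{w-\zeta}=\partial\ell,\qquad \ell=\ln\Big|\frac w{w-\zeta}\Big|^2 .
\end{equation}
Vertices are excluded from discs of radius $\epsilon$ around $0$ and $\zeta$. We write $L=\ln(|\zeta|^2/\epsilon^2)$, and use $\simeq$ for equality up to terms that contain no $\ln|\zeta|$.

We need the integrals $I_{ab}=\pi^{-1}\int d^2w\,s^a\bar s^b$. With $t=w^{-2}+(w-\zeta)^{-2}$, partial fractions give
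\begin{equation}
s^2=t+\frac{2s}\zeta,\qquad s^3=\frac1{w^3}-\frac1{(w-\zeta)^3}+\frac{3t}\zeta+\frac{6s}{\zeta^2}.
\end{equation}
Stokes' theorem gives $\pi^{-1}\int s=\bar\zeta$, $\pi^{-1}\int s\bar s=2L$, and $\pi^{-1}\int\bar s/w^k=-\zeta^{1-k}/(k-1)$ for $k\geq2$. The reflection $w\to\zeta-w$ leaves $s$ invariant and exchanges the two poles. Hence
\begin{equation}
\label{ints}
\begin{gathered}
I_{20}=\frac{2\bar\zeta}\zeta,\qquad I_{30}=\frac{6\bar\zeta}{\zeta^2},\qquad I_{40}=\frac{20\bar\zeta}{\zeta^3},\\
I_{11}=2L,\qquad I_{21}=\frac{4L-2}\zeta,\qquad I_{31}=\frac{12L-7}{\zeta^2},\qquad I_{22}\simeq\frac{8L}{\zeta\bar\zeta}.
\end{gathered}
\end{equation}
More generally, for a product of a rational function of $w$ and one of $\bar w$, the coefficient of $L$ is the product of their residues, summed over the two poles.

\textit{First order.} The part of $qs$ that is regular at either insertion equals $q/\zeta$ there. Adding the field corrections and one cubic vertex, we find
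\begin{equation}
\label{W1}
W^{(1)}=\frac q\zeta\left[d-gp(4L-2)-6g_0q^2\frac{\bar\zeta}\zeta\right]+\text{mirror},
\end{equation}
where the mirror term exchanges barred and unbarred quantities.

The key step is to determine $d$ and~$\bar d$. The same effective theory describes the fluid at a slightly different density and velocity. In that state $J$ and $\bar J$ have constant averages $j_0$ and $\bar j_0$, and $\delta\rho=\sqrt K(j_0+\bar j_0)/2\pi$. Shifting the currents by these constants changes the logarithm of the leading term by
\begin{equation}
\label{shift}
j_0\big[d-3g_0q^2I_{20}-2gp\,I_{11}-g\bar q^2I_{02}\big]+\text{mirror},
\end{equation}
apart from a phase linear in~$x$.

On the other hand, this change is known exactly. At equal times a uniform velocity only multiplies the correlator by such a phase. A change of density acts on the leading term $B(\rho)|x|^{-\eta(\rho)}$ through its explicit dependence on~$\rho$. So Eq.~(\ref{shift}) must equal $(j_0+\bar j_0)\Phi$, where
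\begin{equation}
\Phi=\frac{\sqrt K}{2\pi\rho}\Lambda,\qquad \Lambda=\rho\,\partial_\rho\ln\big(|B|\,|x|^{-\eta}\big).
\end{equation}
Setting $\bar\zeta=-\zeta$, we obtain
\begin{equation}
\label{d}
d=\Phi_0-6g_0q^2-2g\bar q^2,\qquad\bar d=\Phi_0-6g_0\bar q^2-2gq^2,\qquad\Phi_0=\Phi+4gpL .
\end{equation}
Consistency requires $\Phi_0$ to be independent of~$x$. This holds with $g$ from Eq.~(\ref{coup}), since $\eta'=-2pK'/K$.

Inserting Eq.~(\ref{d}) into Eq.~(\ref{W1}) removes both $\epsilon$ and $g_0$:
\begin{equation}
\label{W1f}
W^{(1)}=\frac{q-\bar q}\zeta\,(\Phi+4gp)=\frac{im}z\,(K\Lambda-p\kappa_1).
\end{equation}
This is the first term of Eq.~(\ref{main}).

\textit{Second order.} Several terms of order $x^{-2}$ contain no $\ln|\zeta|$. These are the terms built only from field corrections, the chiral quartic vertices, and the quadratic gradient vertices. For the last, note that a derivative of $s$ has no residue. Four contributions remain.

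(i) One quartic vertex. By Eqs.~(\ref{quart}) and (\ref{ints}), at equal times
\begin{equation}
\label{c1}
\zeta^2W_{\rm i}\simeq(-12\lambda_1p\eta+8\lambda_2p^2)L=\big[(24g_0g-8g^2+\chi)p\eta-\chi p^2\big]L .
\end{equation}

(ii) A field correction contracted with one cubic vertex. Define
\begin{equation}
F=\partial_Jh_3(qs,\bar q\bar s)=3g_0q^2s^2+2gp\,s\bar s+g\bar q^2\bar s^2 .
\end{equation}
The contribution is $-\pi^{-1}\int F\,[d_1w^{-2}+d_2(w-\zeta)^{-2}]$ plus its mirror. Only the middle term of $F$ gives a logarithm, through $\pi^{-1}\int s\bar s/w^2\simeq2L/\zeta^2$. Thus
\begin{equation}
\label{c2}
\zeta^2W_{\rm ii}\simeq-4gp(d+\bar d)L=\big[-8gp\,\Phi_0+(24g_0g+8g^2)p\eta\big]L .
\end{equation}

(iii) Two cubic vertices with one contraction. This is $\frac12(F,F)$ plus its mirror, where
\begin{equation}
(f_1,f_2)=\frac1{\pi^2}\iint\frac{f_1(w)f_2(w')}{(w-w')^2}=-\frac1\pi\int f_1\,\partial U[f_2].
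\end{equation}
The function $U[f]$ solves $\bar\partial U=f$ outside the discs, vanishes at infinity, and continues holomorphically into the discs. On the two circles $\ell=\mp L+O(\epsilon)$, so
\begin{equation}
U[\bar s^2]=\frac{2\ell}{\bar\zeta}-\frac1{\bar w}-\frac1{\bar w-\bar\zeta},\qquad
U[s\bar s]=s\ell+L\Big(\frac1w+\frac1{w-\zeta}\Big),
\end{equation}
up to terms of order $\epsilon^2$ that produce no logarithm. It follows that
\begin{equation}
\partial U[\bar s^2]=\frac{2s}{\bar\zeta},\qquad \partial U[s\bar s]=\ell\,\partial s+s^2-L\Big(s^2-\frac{2s}\zeta\Big).
\end{equation}

Two integrals contain $\ell$, and both are done by parts. The first is $\pi^{-1}\int s^2\ell\,\partial s\simeq-I_{40}/3\simeq0$. In the second, each circle gives a boundary term $3L/2\zeta^2$, because the constant term in the Laurent series of $s^2$ is $3/\zeta^2$. Hence
\begin{equation}
\frac1\pi\int s\bar s\,\ell\,\partial s\simeq-\frac{I_{31}}2+\frac{3L}{\zeta^2}\simeq-\frac{3L}{\zeta^2}.
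\end{equation}
Using Eq.~(\ref{ints}), we now find
\begin{equation}
\begin{gathered}
(\bar s^2,\bar s^2)\simeq-\frac{8L}{\bar\zeta^2},\qquad(s\bar s,\bar s^2)\simeq-\frac{8L}{\zeta\bar\zeta},\qquad(s^2,\bar s^2)\simeq0,\\
(s^2,s\bar s)\simeq L\Big(I_{40}-\frac{2I_{30}}\zeta\Big)=\frac{8L\bar\zeta}{\zeta^3},\\
(s\bar s,s\bar s)\simeq\frac{3L}{\zeta^2}-I_{31}+L\Big(I_{31}-\frac{2I_{21}}\zeta\Big)\simeq\frac{4L^2-12L}{\zeta^2}.
\end{gathered}
\end{equation}
Also $(s^2,s^2)\simeq0$, since $U[s^2]$ is linear in $\bar w$ and the integrand has no pole in~$\bar w$. Adding the mirror term, at equal times
\begin{equation}
\label{c3}
\zeta^2W_{\rm iii}\simeq16g^2p^2L^2+\big[-48g^2p^2-4g^2(\eta^2-2p^2)+16g^2p\eta-48g_0g\,p\eta\big]L .
\end{equation}

(iv) Two cubic vertices with two contractions. If both contractions have the same chirality, the kernel is $(w-w')^{-4}$ or its conjugate, up to contact terms of the quadratic gradient type. Its Fourier transform is homogeneous, so no logarithm results.

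For opposite chiralities, put $D=q\partial+\bar q\bar\partial$. Then $\partial_J\partial_{\bar J}h_3=2gD\ell$, and
\begin{equation}
W_{\rm iv}=\frac{2g^2}{\pi^2}\iint\frac{D\ell(w)\,D\ell(w')}{|w-w'|^4}.
\end{equation}
Up to contact terms, the Fourier transforms of $|w|^{-4}$ and $\ln|w|^2$ are $\frac\pi2k^2\ln k\epsilon$ and $-4\pi/k^2$. The $\zeta$-dependent part of the double integral is therefore $2D_\zeta^2$ acting on the inverse transform of $8\pi^3k^{-2}\ln k\epsilon$. That inverse transform is $\frac{\pi^2}2L^2$ plus terms at most linear in~$L$. Since $D_\zeta^2L^2\simeq-2L(q^2/\zeta^2+\bar q^2/\bar\zeta^2)$, at equal times
\begin{equation}
\label{c4}
\zeta^2W_{\rm iv}\simeq-4g^2\eta L .
\end{equation}

We add Eqs.~(\ref{c1}), (\ref{c2}), (\ref{c3}) and (\ref{c4}). The terms in $g_0$ cancel, and $16g^2p^2L^2-8gp\,\Phi_0L\simeq\Phi^2$. What remains is
\begin{equation}
\label{W2f}
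\zeta^2W^{(2)}\simeq\Phi^2+\big[-4g^2(\eta^2-4p\eta+10p^2+\eta)+\chi p(\eta-p)\big]L .
\end{equation}
With $\zeta^2=-x^2$ and $L=2\ln|z|+\text{const}$, this completes Eqs.~(\ref{main}) and (\ref{R}). Both hold for any~$n$, with $\eta$, $p$ and $\Lambda$ as defined in this section.

\textit{All orders.} Assign grade $k$ to a vertex of dimension $2+k$, and to a field correction that raises the dimension of $V$ by~$k$. Grades are positive integers, because conservation of particle number and momentum excludes exponentials of the fields from the Hamiltonian. A term of total grade $l$ is of relative order $x^{-l}$.

When $\epsilon$ is raised to the order of $|x|$, each power of $L$ comes from a fusion of vertices with an insertion or with one another. A term of grade $l$ has at most $l$ vertices, and each fusion removes at least one. It thus contains at most $l$ logarithms. This gives Eq.~(\ref{struct}). Hermiticity makes the polynomials real, and parity gives $P_{-m,l}=(-1)^lP_{m,l}$.

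The maximal power $L^l$ requires $l$ cubic vertices that are removed one at a time. Consider one such vertex in an annulus around a local operator $O$ with charges $(q,\bar q)$. Only the term $1/w\bar w$ of the operator product gives a logarithm. The residue of $J^2$ acts on $O$ as $2\partial$ and that of $\bar J$ as $\bar q$, so
\begin{equation}
\label{RG}
\frac{dO}{dL}=-2g\,(\bar q\,\partial+q\,\bar\partial)\,O .
\end{equation}
The right side vanishes for the neutral operators of the Hamiltonian, so only fusions with the two insertions count. It is the same for $V$ and all its derivatives, and it therefore exponentiates to a displacement. The two insertions have opposite charges and move in opposite directions. The correlator becomes
\begin{equation}
\label{disp}
(\zeta+4g\bar qL)^{-q^2}(\bar\zeta+4gqL)^{-\bar q^2},
\end{equation}
which is Eq.~(\ref{LLog}) for $n=\pm1$. The vertex $J\bar J^2$ is the operator called $J\bar T$ in field theory. Logarithms of this kind, and their interpretation as a field-dependent change of coordinates, are known from work on $J\bar T$ and $T\bar T$ deformations~\cite{Guica,Cardy}.

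\textit{The Lieb-Liniger gas.} For coupling $c=\gamma\rho$, let $Z$ solve
\begin{equation}
Z(\lambda)-\int_{-Q}^Q\frac{c\,Z(\mu)\,d\mu}{\pi[c^2+(\lambda-\mu)^2]}=1 .
\end{equation}
Then $2\pi\rho=\int_{-Q}^QZ$ and $K=Z(Q)^2$~\cite{KBI}. The kernel is positive and has norm below one, so its resolvent $\mathcal R$ is positive. Differentiating the equation gives
\begin{equation}
\partial_QZ=Z(Q)[\mathcal R(\lambda,Q)+\mathcal R(\lambda,-Q)],\qquad
\partial_\lambda Z=Z(Q)[\mathcal R(\lambda,-Q)-\mathcal R(\lambda,Q)].
\end{equation}
Therefore $dK/dQ=4K\mathcal R(Q,-Q)$ and $d\rho/dQ=K/\pi$, that is,
\begin{equation}
K'=4\pi\mathcal R(Q,-Q)>0\qquad(0<c<\infty).
\end{equation}
Since $K>1$, the oscillating terms are smaller than the leading term by more than $z^{-2}$. The first term of Eq.~(\ref{m0}) is thus the dominant correction to the power law. At strong coupling $\kappa_1\approx4/\gamma$, and the coefficients of $\ln^2|z|/z^2$ and $\ln|z|/z^2$ are $-1/\gamma^2$ and $-1/2\gamma$ to leading order.

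For $m=0$, Eq.~(\ref{LLog}) has a simple meaning. It is the regularized form $(z^2+\alpha^2)^{-1/4K}$ of Ref.~\cite{DMH}, with the fixed cutoff $\alpha$ replaced by the running one $(\kappa_1/2K)\ln|z|$.

The constant $C_m$ needs further microscopic input. The field correction $i(\nabla u)V$ is allowed by all symmetries and shifts $C_m$, but it vanishes in every uniform state.

\textit{Comparison with the Tonks-Girardeau gas.} Here $K=1$ and the $b_m$ do not depend on the density. All the logarithms above vanish, which explains why the comparison made in Ref.~\cite{DMH} could not reveal them. We have $\Lambda_1=-3/2$, so the first harmonic must be proportional to $\cos2z+\frac3{2z}\sin2z$. This is exactly the ratio of $3/16$ to $1/8$ in Eq.~(\ref{TG}).

\textit{Comparison with hard rods.} Rods of length $a$ test the logarithms at strong interaction. Put $r=1-a\rho$. The substitution $x_j=y_j+aj$ maps them to free fermions of density $\tilde\rho=\rho/r$, and $K=r^2$~\cite{Mazzanti,GP}. The density correlator is $\rho\sum_{j\ge1}\pi_j(x-aj)$, where $\pi_j(y)$ is the probability density for the distance to the $j$th neighbor in the Fermi gas.

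Let $N_y$ count the fermions in an interval of length~$y$. Then
\begin{equation}
\tilde\rho\sum_j\pi_j(y)e^{2\pi i\nu j}=-\frac{\partial_y^2\langle e^{2\pi i\nu N_y}\rangle}{4\sin^2\pi\nu}.
\end{equation}
The known expansion of $\langle e^{2\pi i\nu N_y}\rangle$~\cite{IAC} is a sum, over integer shifts of $\nu$, of terms proportional to $e^{2\pi i\nu\tilde\rho y}y^{-2\nu^2}[1-2i\nu^3/(\pi\tilde\rho y)+\dots]$, with no logarithms in the bracket. The right side is thus the same kind of sum of $e^{2\pi i\nu\tilde\rho y}f(y,\nu)$, with
\begin{equation}
f=\tilde\rho^2A(\nu)(\tilde\rho y)^{-2\nu^2}\Big[1+\frac{i\sigma}y+\dots\Big],\qquad\sigma=\frac{2\nu(1-\nu^2)}{\pi\tilde\rho}.
\end{equation}

We invert the Fourier series in $\nu$, apply Poisson summation in $j$, and expand about the stationary point $j=\rho x$, $\nu=mr$. The $m$th harmonic is then
\begin{equation}
\label{rods}
r^2e^{2imz}\exp(i\vartheta\,\partial_\nu\partial_y)f\,\Big|_{y=rx,\ \nu=mr},\qquad\vartheta=\frac{ar}{2\pi}.
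\end{equation}
With $Y=\partial_\nu\ln[A(\nu)(\tilde\rho y)^{-2\nu^2}]$, its expansion gives
\begin{equation}
\label{Wrods}
W=\frac iy\big[\sigma-\vartheta(2\nu^2Y+4\nu)\big]
+\frac{\vartheta\sigma Y-\vartheta^2\nu^2Y^2+20\vartheta^2(2\nu^4+\nu^2)\ln y+\text{const}}{y^2}+\dots
\end{equation}

On the other hand, our formulas with $n=0$ have $\eta=2\nu^2$, $p=-\nu^2$, $\kappa_1=-2a\rho r$ and $\kappa_2=2a^2\rho^2$. This gives
\begin{equation}
\frac{r^2\Lambda}{2\pi\rho}=\frac\sigma{2\nu}-\vartheta\nu Y+2\vartheta(\nu^2-1),\qquad
\frac R{z^2}=\frac{\vartheta^2(56\nu^4+4\nu^2)}{y^2}.
\end{equation}
Since $Y=-4\nu\ln y+\text{const}$, Eq.~(\ref{main}) reproduces Eq.~(\ref{Wrods}) for every $m$ and every density. The highest logarithms in Eq.~(\ref{rods}) follow from replacing $\partial_\nu$ by $-4\nu\ln y$. They sum to $(y-4i\vartheta\nu\ln y)^{-2\nu^2}$, in agreement with Eq.~(\ref{disp}) to all orders.

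\section{Application to Fermions}

The derivation did not require $m$ to be an integer. For spinless fermions $m$ is a half-integer, and the amplitudes in Eq.~(\ref{struct}) acquire a factor $i\,{\rm sgn}(mz)$. Equations~(\ref{defs})--(\ref{LLog}) are unchanged. The odd-wave Fermi gas that is dual to the Lieb-Liniger gas~\cite{CS} has the same $K(\rho)$, so its series also contains logarithms. For free fermions $\Lambda_{1/2}=R_{1/2}=0$, consistent with $\rho_1=\sin z/z$.

Weakly interacting fermions test the case $n=\pm1$, with $K'$ and $K''$ independent. Let $\hat U(k)$ be the Fourier transform of a short-range pair potential, and let $k_F=\pi\rho$. To first order,
\begin{equation}
K=1-2\delta(\rho),\qquad\delta(\rho)=\frac{\hat U(0)-\hat U(2\pi\rho)}{4\pi^2\rho}.
\end{equation}
For $m=1/2$ we have, to leading order, $\eta=1+2\delta^2$, $p=\delta$ and $R=\rho^2(\delta^2)''/2$, while $\Lambda$ is of second order in~$\hat U$. Equations~(\ref{struct}) and (\ref{main}) then predict that the relative logarithmic correction of order $\hat U^2$ is
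\begin{equation}
\label{ferm}
-2\ln|x|\left[\delta^2+\frac{i(\delta^2)'}{2\pi x}-\frac{(\delta^2)''}{4\pi^2x^2}+\dots\right].
\end{equation}

Ordinary second-order perturbation theory gives, for $k>k_F$, the occupation
\begin{equation}
n_k=\int\frac{dk_1dk_2}{(2\pi)^2}\left[\frac{\hat U(k-k_1)-\hat U(k-k_2)}{(k-k_1)(k-k_2)}\right]^2 .
\end{equation}
The integral runs over $-k_F<k_2<k_1<k_F$ with $k_1+k_2-k<-k_F$. The singularity at $k=k_F$ comes from small $t=k-k_1$, where $k_2$ lies in an interval of length $t$ next to $-k_F$. The integral over $t>k-k_F$ then contains $dt/t$. The holes at $k<k_F$ are treated in the same way. With $k=k_F+\kappa$, the logarithmic part of the occupation is
\begin{equation}
-{\rm sgn}(\kappa)\,\delta^2\Big(\rho+\frac\kappa{2\pi}\Big)\ln|\kappa| .
\end{equation}
We compare this with the free step $-\frac12{\rm sgn}\,\kappa$. Under Fourier transformation $\ln|\kappa|$ becomes $-\ln|x|$, and the factors $\kappa$ and $\kappa^2$ become $i/x$ and $-2/x^2$. The result is exactly Eq.~(\ref{ferm}), for any potential.

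\section{Conclusion}

Within the low-energy theory of a Galilean-invariant one-dimensional fluid, the functions $K(\rho)$ and $b_m(\rho)$ determine much more than the leading asymptotics. They fix the entire first correction to each harmonic, the logarithms of the second correction, and the highest logarithm at every order. For the Lieb-Liniger gas these results are explicit at any coupling, and they show that the series must contain logarithms. The first coefficient that remains open is the constant $C_m$, which would require a form-factor calculation beyond the leading amplitude.

\end{document}
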